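\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PN}{\mathcal{P}_n}
\let\emptyset\varnothing

\begin{document}

\title{A counting argument for regular 3-wise intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankston, Kahn and Narayanan deduced from Friedgut's junta theorem that a regular, increasing, $3$-wise intersecting family of subsets of $\{1,2,\dots,n\}$ has $o(2^n)$ members, and Chang recently found a short Fourier-analytic proof. We give a proof that needs no Fourier analysis: it counts quadruples of sets, using one injection and the Cauchy--Schwarz inequality.
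\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the size of \emph{$3$-wise intersecting} families, those in which any three sets, not necessarily distinct, share an element. The sets containing a fixed element form such a family, and they make up half of the power-set. As with many intersection problems (see the survey~\cite{survey}), the picture changes when all the elements are required to play the same role.

Let $\PN$ denote the power-set of $[n]=\{1,2,\dots,n\}$. A family $\A\subseteq\PN$ is \emph{increasing} if every superset of a member is a member, \emph{regular} if the number of members containing $i$ does not depend on $i\in[n]$, and \emph{symmetric} if the permutations of $[n]$ preserving $\A$ act transitively. Ellis and Narayanan~\cite{ellis} used the sharp threshold theorem of Friedgut and Kalai~\cite{fk} to prove the following conjecture of Frankl~\cite{frankl}.

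\begin{theorem}\label{thm:sym}
Symmetric $3$-wise intersecting subfamilies of $\PN$ have $o(2^n)$ members.
\end{theorem}

Frankl~\cite{frankl} had shown that symmetry cannot be weakened to regularity alone. Frankston, Kahn and Narayanan~\cite{fkn}, answering a question of Cameron, Frankl and Kantor~\cite{cfk}, proved that it can be so weakened for increasing families. We give a new proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Every regular, increasing, $3$-wise intersecting family $\A\subseteq\PN$ satisfies $|\A|\le 2^n/n^{1/7}$. In particular, $|\A|=o(2^n)$.
\end{theorem}

Theorem~\ref{thm:sym} follows by applying this to the upward closure of a symmetric family.

The proof in~\cite{fkn} combines biased measures, the Margulis--Russo formula, entropy and Friedgut's junta theorem~\cite{junta}. The simplest earlier proof that we know of, and the closest to ours, is due to Chang~\cite{chang}. Chang observes that a $3$-wise intersecting family never contains the symmetric difference of two of its members, and deduces that the cubes of its Fourier coefficients sum to zero. Bounding each nontrivial coefficient by an influence and applying Parseval's identity twice then gives $|\A|\le 2^n/(1+n^{1/3})$, which an entropy argument improves to $O(2^n\sqrt{(\log n)/n})$.

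We borrow Chang's observation about symmetric differences, but dispense with the Fourier transform altogether. The new step is Lemma~\ref{lem:switch}, which holds for every family and is proved by changing one element of one set; the only outside tool in the whole argument is the Cauchy--Schwarz inequality. Our aim is simplicity, and the exponent in Theorem~\ref{thm:main} is weaker than Chang's, although the loss can be made up by counting longer tuples.

Section~\ref{sec:prelim} contains the notation and two easy estimates, and Section~\ref{sec:proof} the lemma and the proof of Theorem~\ref{thm:main}. We return to the quantitative question in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}
We write $x+y$ for the symmetric difference of $x,y\in\PN$. This makes $\PN$ an abelian group in which $x+x=\emptyset$ for all $x$. Given $\A\subseteq\PN$, we put $\alpha=|\A|/2^n$, and for $i\in[n]$, we let
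\[
\B_i=\{x\in\A : x+\{i\}\notin\A\}
\]
be the family of members at which $i$ is \emph{pivotal}. The remaining members, those of $\A\setminus\B_i$, are matched in pairs by the map $x\mapsto x+\{i\}$.

The first estimate is a form of the standard bound on the total influence of an increasing family (see~\cite[Chapter~2]{odonnell}); versions of it also appear in~\cite{fkn} and~\cite{chang}.

\begin{proposition}\label{prop:piv}
If $\A\subseteq\PN$ is regular and increasing, then $|\B_i|\le 2^n\sqrt{\alpha/n}$ for each $i\in[n]$.
\end{proposition}
\begin{proof}
The element $i$ lies in exactly half the sets of $\A\setminus\B_i$ and, as $\A$ is increasing, in every set of $\B_i$. It therefore lies in $(|\A|+|\B_i|)/2$ members of $\A$, so by regularity, all the $\B_i$ have the same size $b$. Summing over $i$ and applying Cauchy--Schwarz, we get
\[
nb=\sum_{x\in\A}(2|x|-n)\le\Bigl(|\A|\sum_{x\in\PN}(2|x|-n)^2\Bigr)^{1/2}=2^n\sqrt{\alpha n},
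\]
where the last step holds because a sum of $n$ independent uniform signs has mean square $n$.
\end{proof}

For $z\in\PN$, let $q(z)$ be the number of quadruples $(x_1,x_2,x_3,x_4)\in\A^4$ with
\[
x_1+x_2+x_3+x_4=z.
\]
The average value of $q$ is $|\A|^4/2^n=\alpha^48^n$. The second estimate says that $q(\emptyset)$ is well above average when $\A$ is large and $3$-wise intersecting. It combines Chang's observation with the usual lower bound for additive energy (see~\cite[Chapter~2]{taovu}).

\begin{proposition}\label{prop:quad}
If $\A\subseteq\PN$ is $3$-wise intersecting, then $q(\emptyset)\ge \alpha^48^n/(1-\alpha)$.
\end{proposition}
\begin{proof}
Note that $\alpha<1$, since $\emptyset\notin\A$. Let $s(z)$ be the number of pairs $(x,y)\in\A^2$ with $x+y=z$. No element lies in all three of $x$, $y$ and $x+y$, so $s(z)=0$ for $z\in\A$. A quadruple has sum $\emptyset$ precisely when $x_1+x_2=x_3+x_4$, so by Cauchy--Schwarz,
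\[
q(\emptyset)=\sum_{z\notin\A}s(z)^2\ge\frac{|\A|^4}{2^n-|\A|}=\frac{\alpha^48^n}{1-\alpha}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Counting quadruples in place of estimating Fourier coefficients is a familiar idea from the theory of quasirandom sets~\cite{cg}. What makes it effective here is that the sum of a quadruple can be changed at $i$ by altering any one of its entries, and this is blocked only when $i$ is pivotal at all four. Consequently, if the families $\B_i$ are small, then $q$ is nearly constant.

\begin{lemma}\label{lem:switch}
For any $\A\subseteq\PN$, $z\in\PN$ and $i\in[n]$, we have
\[
q(z)\le q(z+\{i\})+|\B_i|^3.
\]
\end{lemma}
\begin{proof}
Consider the quadruples in $\A^4$ with sum $z$. At most $|\B_i|^3$ of them have all their entries in $\B_i$, since three entries determine the fourth. In each of the others, replace the first entry $x$ that lies in $\A\setminus\B_i$ by $x+\{i\}$. The new entry also lies in $\A\setminus\B_i$, so the result is a quadruple in $\A^4$ with sum $z+\{i\}$, and repeating the operation restores the original. The operation is thus injective, and the lemma follows.
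\end{proof}

It remains to walk from $\emptyset$ to a set at which $q$ is at most its average.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $z\in\PN$ with $q(z)\le\alpha^48^n$. Starting from $\emptyset$, add the elements of $z$ one at a time, applying Lemma~\ref{lem:switch} at each step. Together with Proposition~\ref{prop:piv}, this gives
\[
q(\emptyset)\le q(z)+\sum_{i\in z}|\B_i|^3\le\bigl(\alpha^4+n(\alpha/n)^{3/2}\bigr)8^n.
\]
But $q(\emptyset)\ge(\alpha^4+\alpha^5)8^n$ by Proposition~\ref{prop:quad}. Hence $\alpha^5\le\alpha^{3/2}/\sqrt n$, that is, $\alpha\le n^{-1/7}$.
\end{proof}

\section{Conclusion}\label{sec:conc}
Four is the least number of summands for which these estimates suffice: with triples, Proposition~\ref{prop:piv} would bound the total error $\sum_i|\B_i|^2$ only by $\alpha4^n$, which exceeds the average count $\alpha^34^n$.

Longer tuples are not needed for Theorem~\ref{thm:main}, but they give better bounds. Let $\A$ be a nonempty family as in that theorem, and let $b$ be the common size of the $\B_i$. Write $g_k(z)$ for the number of $k$-tuples from $\A$ with sum $z$, minus the average $|\A|^k/2^n$, and put $E_k=g_{2k}(\emptyset)$. The argument of Section~\ref{sec:proof}, applied to $2k$-tuples, gives $E_k\le nb^{2k-1}$. Cutting a tuple in two shows that $g_{j+k}(\emptyset)=\sum_z g_j(z)g_k(z)$, so $E_k^2\le E_{k-1}E_{k+1}$ for $k\ge2$ by Cauchy--Schwarz. Also, $E_1=\alpha(1-\alpha)2^n>0$, and $E_2\ge\alpha^58^n/(1-\alpha)>0$ by Proposition~\ref{prop:quad}. Thus $E_k\ge E_1(E_2/E_1)^{k-1}$, and letting $k\to\infty$ yields
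\[
b\ge\sqrt{E_2/E_1}\ge\frac{\alpha^2}{1-\alpha}\,2^n.
\]
This is exactly the lower bound on influences from which both estimates in~\cite{chang} are derived. With Proposition~\ref{prop:piv}, for instance, it gives $\alpha\le n^{-1/3}$.

Much more is expected to be true. Ellis and Narayanan~\cite{ellis} conjectured that symmetric $3$-wise intersecting families satisfy $\log_2|\A|\le n-cn^{\delta}$ for some absolute constants $c,\delta>0$, and Frankston, Kahn and Narayanan~\cite{fkn} asked whether the same holds for regular increasing ones. The argument given here does not settle either question.

\end{document}
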